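\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ind}{\operatorname{Ind}}

\title{Coinvariants of cellular chains and representation stability of polyhedral products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu and Grbi\'c gave conditions on a sequence of simplicial $\Sigma_m$-complexes $K_m$ under which the homology of the polyhedral products $(X,A)^{K_m}$ is uniformly representation stable. We give a short proof of their theorem. The coinvariants of the cellular chains stabilise by a dimension count, and the three conditions of representation stability follow from this. No homotopy decomposition and no earlier stability theorem is used.
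\end{abstract}

\maketitle

\section{Introduction}

Representation stability, due to Church and Farb~\cite{CF}, describes how a sequence of representations of the symmetric groups $\Sigma_m$ can settle down while its dimensions grow. Fu and Grbi\'c~\cite{FG} brought this notion to toric topology.

For a finite simplicial complex $K$ with vertex set $V(K)$ and a pair of spaces $(X,A)$, the polyhedral product is
\[
(X,A)^K=\bigl\{x\in X^{V(K)} \bigm| \{v\mid x_v\notin A\}\in K\bigr\}.
\]
The pair $(D^2,S^1)$ gives the moment-angle complex $\mathcal Z_K$. Symmetries of $K$ act on $(X,A)^K$ by permuting coordinates.

The main theorem of Fu and Grbi\'c~\cite[Theorem 4.8]{FG} states that, for a completely surjective and stabiliser consistent sequence of simplicial $\Sigma_m$-complexes $K_m$, the representations $\widetilde H_i((X,A)^{K_m};\bk)$ are uniformly representation stable in characteristic zero. Their proof makes the Bahri--Bendersky--Cohen--Gitler decomposition~\cite{BBCG} equivariant, studies the orbits and stabilisers of its summands, and applies a stability theorem of Hemmer~\cite{He}. Another route is offered by the Noetherian and stability theorems for FI-modules of Church, Ellenberg and Farb~\cite[Theorems 1.3 and 1.13]{CEF}, which Ramos and White~\cite{RW} applied to other spaces built from sequences of graphs.

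In this paper we prove the theorem directly (see Theorem~\ref{main}). The cells of a given dimension are translates of finitely many cells, each depending on finitely many letters (see Lemma~\ref{cells}). The coinvariants of the cellular chains under Young subgroups therefore form sequences of surjections between finite-dimensional vector spaces, and such sequences stabilise (see Lemma~\ref{coinv}). These coinvariants detect kernels and cokernels, and every multiplicity is a fixed alternating sum of their dimensions. Beyond the basic representation theory of finite groups, we quote only the branching rule and the determinantal formula for the characters of $\Sigma_m$.

The idea of controlling a sequence of representations by its coinvariants comes from the theory of weight and stability degree in~\cite[Section 3]{CEF}, and our argument is a pared-down form of that method. The passage from Young subgroups to multiplicities is also known: in the language of symmetric functions it is one direction of an equivalence of Borisov~\cite{Bo}. The saving here comes from taking coinvariants before homology. Isomorphisms of chain complexes pass to homology, so we need neither the summands of a decomposition nor generators for the cycles, which is where the Noetherian property would enter. No FI-structure has to be constructed. As in~\cite[Theorem 4.8]{FG}, the stable range is not explicit.

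The proof works under weaker hypotheses, which are easier to check (see Corollary~\ref{weak}). We also recover the polynomial growth of the Betti numbers (see Corollary~\ref{betti}) and, independently, the equivariant decomposition (see Proposition~\ref{split}).

\section{Cells of polyhedral products associated with simplicial $G$-complexes}

Throughout, $X$ and $A$ are connected CW-complexes, $A$ is a subcomplex of $X$, and the base point is a $0$-cell $*\in A$. This is the convention of~\cite[Section 3]{FG}, and the connectivity of $A$ cannot be omitted (see Example~\ref{cube}). Products carry the compactly generated topology.

A \emph{simplicial $G$-complex} is a finite simplicial complex $K$ with an action of $G$ by simplicial automorphisms. The group then acts on $(X,A)^K$ by $(gx)_{gv}=x_v$. For $K\subseteq L$ we regard $(X,A)^K$ as a subspace of $(X,A)^L$ by placing $*$ in the new coordinates.

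\begin{lemma}\label{onecell}
There is a based map from $(X,A)$ to a CW-pair $(X',A')$ with a single $0$-cell which induces homotopy equivalences $(X,A)^K\to(X',A')^K$ for all $K$. These commute with the actions and inclusions above. If $X$ has finite type, so does $X'$.
\end{lemma}

\begin{proof}
Extend a maximal tree $T_A$ of $A$ to a maximal tree $T$ of $X$, so that $T\cap A=T_A$. The quotient map $(X,A)\to(X/T,A/T_A)$ is a homotopy equivalence on both spaces, hence a homotopy equivalence of pairs~\cite[Chapter 6, Section 5]{May}. Apply its homotopy inverse and the two homotopies in each coordinate. The quotient map is based and is the same in every coordinate, so it commutes with the actions and inclusions.
\end{proof}

The space $(X,A)^K$ is a subcomplex of $X^{V(K)}$, so its cells are products $c=\prod_v c_v$ of cells of $X$. Define the \emph{support} of $c$ by $\supp c=\{v\mid c_v\neq *\}$. It is unchanged by the inclusions above. An element $g\in G$ carries $c$ to a cell with support $g(\supp c)$. If $g$ fixes each vertex of $\supp c$, then it fixes each point of $c$, and so it fixes the oriented cell $c$ as a cellular chain. Finally, if $*$ is the only $0$-cell of $X$, then
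\begin{equation}\label{supp}
|\supp c|\leq\dim c.
\end{equation}

\section{Uniform representation stability for polyhedral products}

From now on $\bk$ is a field of characteristic zero, and cellular chains $C_*$ and homology have coefficients in $\bk$. Write $[m]=\{1,\ldots,m\}$. For $a\leq m$, let $\Sigma_{a,m}\cong\Sigma_{m-a}$ be the subgroup of $\Sigma_m$ fixing $[a]$ pointwise. For $P\leq\Sigma_a$ put
\[
P[m]=P\times\Sigma_{a,m}\leq\Sigma_m .
\]
For a representation $W$ of a finite group $G$, the coinvariants are $W_G=W/\langle gx-x\rangle$. Averaging over $G$ identifies $W_G$ with the invariants $W^G$, and $W\mapsto W_G$ is exact.

For a partition $\lambda=(\lambda_1,\ldots,\lambda_l)$ and $m\geq|\lambda|+\lambda_1$, let $V(\lambda)_m$ be the irreducible $\Sigma_m$-representation indexed by $(m-|\lambda|,\lambda_1,\ldots,\lambda_l)$. Every irreducible has this form and is absolutely irreducible. A sequence of $\Sigma_m$-representations $W_m$ with $\Sigma_m$-equivariant maps $\psi_m\colon W_m\to W_{m+1}$ is \emph{uniformly representation stable}~\cite{CF} if there is an $N$ such that, for $m\geq N$,
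\begin{enumerate}
\item[1.] $\psi_m$ is injective;
\item[2.] the $\Sigma_{m+1}$-translates of $\psi_m(W_m)$ span $W_{m+1}$;
\item[3.] for every $\lambda$, the multiplicity $c_{\lambda,m}$ of $V(\lambda)_m$ in $W_m$ does not depend on $m$.
\end{enumerate}

We use two classical facts. The \emph{branching rule}~\cite[Section 9]{Ja} says that an irreducible representation of $\Sigma_m$ restricts to the sum of the irreducibles of $\Sigma_{m-1}$ obtained by removing one box from its diagram. Applying it $b$ times gives
\begin{equation}\label{branch}
(V(\lambda)_m)_{\Sigma_{b,m}}\neq0\quad\Longrightarrow\quad|\lambda|\leq b,
\end{equation}
since the diagram must contain a row of length $m-b$.

The \emph{determinantal formula}~\cite[Section 6]{Ja}, which is the Jacobi--Trudi identity for characters, says that in the representation ring of $\Sigma_m$
\begin{equation}\label{det}
V(\lambda)_m=\sum_w\sgn(w)\,\Ind_{P_w[m]}^{\Sigma_m}\bk .
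\end{equation}
Here $w$ runs over the permutations of $\{0,1,\ldots,l\}$ for which the numbers $\alpha_s=\lambda_s-s+w(s)$, $1\leq s\leq l$, are all non-negative, and
\[
P_w=\Sigma_{\alpha_1}\times\cdots\times\Sigma_{\alpha_l}\leq\Sigma_{a_w},\qquad a_w=|\lambda|-w(0).
\]
The first row of the determinant contributes the factor $\Sigma_{m-a_w}$ of $P_w[m]$. Neither the range of summation nor the groups $P_w$ depend on $m$.

We now recall the hypotheses of Fu and Grbi\'c.

\begin{definition}[{\cite[Section 4]{FG}}]\label{hyp}
A \emph{consistent sequence} is a chain $\emptyset=K_0\subseteq K_1\subseteq\cdots$ in which $K_m$ is a simplicial $\Sigma_m$-complex and $K_m\subseteq K_{m+1}$ is $\Sigma_m$-equivariant.

It is \emph{$r$-vertex-stable} if there is a $d$ such that, for $m\geq d$, any $r+1$ vertices of $K_m$ can be moved into $K_d$ by one element of $\Sigma_m$. It is \emph{vertex-stable} if this holds for $r=0$, and \emph{completely surjective} if it holds for every $r\geq0$.

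It is \emph{stabiliser consistent} if for every $d$ and $J\subseteq V(K_d)$ there is a $b$ such that, for $m\geq\max(b,d)$, either $\Sigma_m$ acts trivially on $J$, or the stabiliser of $J$ in $\Sigma_m$ is the product of its stabiliser in $\Sigma_b$ with $\Sigma_{b,m}$, and the second factor acts trivially on $J$.
\end{definition}

As in the proof of~\cite[Theorem 4.8]{FG}, the second factor is understood to be the group of permutations of $m-b$ of the letters. It does not matter which letters these are (see Remark~\ref{letters}). We need stabiliser consistency only for one-element sets $J$, and only through the following consequence.
\begin{enumerate}
\item[(F)] For each vertex $v$ of $\bigcup_mK_m$ there is a $b$ such that $\Sigma_{b,m}$ fixes $v$ for all $m\geq b$.
\end{enumerate}

\begin{example}\label{families}
The sequences constructed in~\cite{FG} are the joins of a fixed number of skeleta of the simplex on $[m]$, and the boundaries of the duals of $m$-cubes with one vertex cut off. For $m\geq2$, the vertex set consists of a fixed number of copies of $[m]$ and at most one further vertex, which is fixed by $\Sigma_m$. These sequences are therefore vertex-stable and satisfy (F).
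\end{example}

In the next two lemmas, $\{K_m\}$ is completely surjective and satisfies (F), and $X$ has finite type and a single $0$-cell. We write $Z_m=(X,A)^{K_m}$, so that $Z_0\subseteq Z_1\subseteq\cdots$.

\begin{lemma}\label{cells}
For each $n\geq1$ there are an integer $b$ and a finite set $S$ of oriented cells of $Z_b$ such that, for all $m\geq b$,
\begin{enumerate}
\item[(a)] every cell of $Z_m$ of dimension at most $n$ is a $\Sigma_m$-translate of a cell in $S$, up to orientation;
\item[(b)] $\Sigma_{b,m}$ fixes every element of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $d$ such that, for $m\geq d$, every set of at most $n$ vertices of $K_m$ can be moved into $K_d$. Let $S$ consist of the cells of $\bigcup_mZ_m$ of dimension at most $n$ with support in $V(K_d)$, each with a chosen orientation. This set is finite because $X$ has finite type. Take $b\geq d$ so large that all these cells lie in $Z_b$ and that (F) holds with this $b$ for every vertex of $K_d$. Then (a) follows from~\eqref{supp}, and (b) holds because $\Sigma_{b,m}$ fixes the supports pointwise.
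\end{proof}

\begin{lemma}\label{coinv}
Fix $i\geq0$, $a\geq 0$ and $P\leq\Sigma_a$. For all large $m$, the map
\[
H_i(Z_m)_{P[m]}\longrightarrow H_i(Z_{m+1})_{P[m+1]}
\]
is an isomorphism.
\end{lemma}

\begin{proof}
Take $b$ and $S$ from Lemma~\ref{cells} with $n=i+1$. We claim that
\[
C_j(Z_{a+b})\longrightarrow C_j(Z_m)_{P[m]}
\]
is onto for $j\leq i+1$ and $m\geq a+b$. The target is spanned by classes of chains $gc$ with $g\in\Sigma_m$ and $c\in S$. As $g[b]$ has only $b$ elements, there is an $h\in\Sigma_{a,m}$ with $hg[b]\subseteq[a+b]$. Choose $f\in\Sigma_{a+b}$ agreeing with $hg$ on $[b]$. Then $f^{-1}hg\in\Sigma_{b,m}$ fixes $c$, so
\[
hgc=fc\in C_j(Z_{a+b}).
\]
Since $h\in P[m]$, the chains $gc$ and $hgc$ have the same class, which proves the claim.

Hence, for $j\leq i+1$ and $m\geq a+b$, the maps $C_j(Z_m)_{P[m]}\to C_j(Z_{m+1})_{P[m+1]}$ are surjections of finite-dimensional vector spaces. The dimension can drop only finitely often, so they are isomorphisms for large $m$. They commute with the differentials, and taking coinvariants commutes with homology by exactness.
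\end{proof}

We can now prove the theorem of Fu and Grbi\'c.

\begin{theorem}\label{main}
Let $\{K_m\}$ be a consistent sequence which is completely surjective and stabiliser consistent. Let $(X,A)$ be a pair of connected based CW-complexes of finite type, and let $\operatorname{char}\bk=0$. Then for each $i\geq0$ the sequence $\{\widetilde H_i((X,A)^{K_m};\bk)\}$, with the maps induced by the inclusions, is uniformly representation stable.
\end{theorem}

\begin{proof}
By Lemma~\ref{onecell} we may assume that $X$ has a single $0$-cell. Then $Z_m$ is connected, so we may assume $i\geq1$. Put $W_m=H_i(Z_m)$, and take $b$ and $S$ from Lemma~\ref{cells} with $n=i$. For $m\geq b$ we have
\begin{equation}\label{detect}
U_{\Sigma_{b,m}}\neq0\quad\text{for every non-zero subrepresentation or quotient $U$ of $W_m$.}
\end{equation}
Indeed, by Maschke's theorem $U$ is a quotient of $C_i(Z_m)$. By Lemma~\ref{cells} some $i$-cell in $S$ has non-zero image in $U$, and this image is fixed by $\Sigma_{b,m}$.

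By Lemma~\ref{coinv} for the trivial subgroup of $\Sigma_b$, the induced map
\[
\overline\psi_m\colon(W_m)_{\Sigma_{b,m}}\longrightarrow(W_{m+1})_{\Sigma_{b,m+1}}
\]
is an isomorphism for all large $m$. Fix such an $m$ for the first two steps.

\emph{Injectivity.} Let $U=\ker\psi_m$. By exactness $U_{\Sigma_{b,m}}$ embeds in $\ker\overline\psi_m=0$. So $U=0$ by~\eqref{detect}.

\emph{Surjectivity.} Let $U$ be the quotient of $W_{m+1}$ by the span of the translates of $\psi_m(W_m)$. Then $U_{\Sigma_{b,m+1}}$ is a quotient of $\operatorname{coker}\overline\psi_m=0$. So $U=0$ by~\eqref{detect}.

\emph{Multiplicities.} Let $m\geq2b$. By~\eqref{detect} and~\eqref{branch}, only the finitely many $\lambda$ with $|\lambda|\leq b$ can occur in $W_m$. For these, \eqref{det} and Frobenius reciprocity give
\[
c_{\lambda,m}=\sum_w\sgn(w)\,\dim\,(W_m)_{P_w[m]} .
\]
Altogether finitely many groups $P_w$ appear, and by Lemma~\ref{coinv} each of the dimensions is eventually constant. So a single $N$ serves for all $\lambda$.
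\end{proof}

\begin{remark}\label{letters}
Condition (F) holds for a vertex $v$ as soon as there is a $b$ such that, for each large $m$, all permutations of some $(m-b)$-element subset of $[m]$ fix $v$. To see this, write $p\sim q$ if $p=q$ or the transposition $(p\ q)$ fixes $v$. This is an equivalence relation on the positive integers, and for each large $m$ some class $E_m$ contains all but at most $b$ elements of $[m]$. For $2b<m\leq m'$ the classes $E_m$ and $E_{m'}$ meet, so they coincide. Thus one class omits at most $b$ positive integers. If these lie in $[b']$, then $\Sigma_{b',m}$ fixes $v$.
\end{remark}

Complete surjectivity can also be weakened. The corresponding reduction for FI-graphs is part of~\cite[Theorem A]{RW}.

\begin{corollary}\label{weak}
The conclusion of Theorem~\ref{main} holds for every vertex-stable consistent sequence satisfying \textup{(F)}. In particular, it holds for the sequences of Example~\ref{families}.
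\end{corollary}

\begin{proof}
The proof of the theorem used only (F) and complete surjectivity, so we check the latter. Choose $d$ as in the definition of vertex-stability, and $b\geq d$ such that (F) holds with this $b$ for every vertex of $K_d$. For $m\geq nb$, any $n$ vertices of $K_m$ have the form $g_1v_1,\ldots,g_nv_n$ with $g_t\in\Sigma_m$ and $v_t\in V(K_d)$. Choose $h\in\Sigma_m$ with $hg_t[b]\subseteq[nb]$ for all $t$, and $f_t\in\Sigma_{nb}$ agreeing with $hg_t$ on $[b]$. Then $hg_tv_t=f_tv_t\in V(K_{nb})$ for all $t$.
\end{proof}

\section{Applications and complements}

We first recover the statement on Betti numbers in~\cite[Theorem 5.3]{FG}.

\begin{corollary}\label{betti}
Under the hypotheses of Theorem~\ref{main} or Corollary~\ref{weak}, the $i$-th Betti number of $(X,A)^{K_m}$ agrees with a polynomial in $m$ for all large $m$.
\end{corollary}

\begin{proof}
For large $m$, the homology is a fixed finite sum of representations $V(\lambda)_m$. By~\eqref{det},
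\[
\dim V(\lambda)_m=\sum_w\sgn(w)\,\frac{m(m-1)\cdots(m-a_w+1)}{|P_w|},
\]
which is a polynomial in $m$.
\end{proof}

\begin{example}\label{cube}
Let $K_m$ consist of $m$ disjoint points and let $(X,A)=(D^1,S^0)$. Then $(X,A)^{K_m}$ is the edge graph of the $m$-cube, whose first Betti number is $(m-2)2^{m-1}+1$. By the preceding proof, its first homology is not uniformly representation stable. So Theorem~\ref{main} requires $A$ to be connected.
\end{example}

Although it was not needed above, the equivariant decomposition~\cite[Theorem 3.3]{FG} can be read off from the same cells. The underlying equivalence is that of~\cite{BBCG}, and its equivariance was first studied by Al-Raisi~\cite{Al}. Let $K_J$ be the full subcomplex of $K$ on $J\subseteq V(K)$, and let $(X,A)^{\wedge K_J}$ be the image of $(X,A)^{K_J}$ in the smash product $X^{\wedge J}$.

\begin{proposition}\label{split}
Let $K$ be a simplicial $G$-complex and let $Y=\bigvee_{J\neq\emptyset}(X,A)^{\wedge K_J}$, with $G$ permuting summands and coordinates. There is a homotopy equivalence $\theta\colon\Sigma^2(X,A)^K\to\Sigma^2Y$ which commutes up to homotopy with every $g\in G$.
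\end{proposition}

\begin{proof}
Let $p_J\colon(X,A)^K\to Y$ be the coordinate projection onto the summand indexed by $J$. Put $\theta=\sum_J\Sigma^2p_J$ in the abelian group $[\Sigma^2(X,A)^K,\Sigma^2Y]$. Composition with $\Sigma^2g$ on either side is additive, and $gp_J=p_{gJ}\,g$. So $\theta$ commutes with $g$ up to homotopy.

The rule $c\mapsto p_{\supp c}(c)$ is a dimension-preserving bijection between the cells of $(X,A)^K$ and those of $Y$, base points excepted. Moreover, $p_J$ collapses $c$ unless $J\subseteq\supp c$. Hence $\sum_J(p_J)_*$ is unitriangular on reduced integral cellular chains with respect to the size of the support. So $\theta$ is a homology isomorphism of simply connected CW-complexes, and therefore a homotopy equivalence.
\end{proof}

\end{document}
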